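\documentclass[11pt,aps,prd,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\curl}{\mathrm{curl}\,}

\begin{document}

\title{Gravitational Casimir effect for curved mirrors at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir effect of the gravitoelectromagnetic (GEM) field is extended from parallel plates to spherical mirrors. Among isotropic algebraic conditions on the Weyl tensor, exactly one is lossless, agrees with the known planar mirror and is stable on a sphere. With this condition, exact free energies are obtained at any temperature for a spherical shell and for a sphere facing a plate. Unlike the planar result, they differ from the electromagnetic ones. The energy $E$ of a shell of radius $R$ satisfies $0.0925<RE<0.0946$, slightly more than twice Boyer's value. The sphere and the plate are shown to attract at every distance and temperature, and the long- and short-distance laws are calculated.
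\end{abstract}

\maketitle

\section{Introduction}

Two parallel conductors in vacuum attract because they change the zero-point energy of the electromagnetic field \cite{Casimir}. The effect depends strongly on shape. Boyer found that a conducting spherical shell tends to expand \cite{Boyer, MDS, NP}, and the precision measurements use a sphere and a plate \cite{Lamoreaux, Mohideen}. Thermal corrections are known for all three geometries \cite{Brown, BD, Canaguier}.

A quantized gravitational field should show a similar effect. It is conveniently described by gravitoelectromagnetism (GEM), in which the electric and magnetic parts of the linearized Weyl tensor obey Maxwell-like equations \cite{Campbell, Maartens, Ramos}. Quach \cite{Quach} derived a Lifshitz formula for this field from the junction conditions of Ingraham \cite{Ingraham}. Santos and Khanna \cite{SK} used Thermo Field Dynamics (TFD) to obtain the energy and pressure between ideal plates at finite temperature, and their method has been carried over to teleparallel gravity \cite{Ulhoa1, Ulhoa2}. Forces on pointlike polarizable objects have been calculated perturbatively \cite{Ford, Hu, Cheng}.

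The most complete treatment of ideal plates is that of Alessio, Barnich and Bonte \cite{ABB}. They found boundary conditions compatible with gauge invariance and showed that the partition function of gravitons equals that of photons. A related zero-temperature result is given in \cite{Stokes}. Other boundary geometries are listed as an open problem in \cite{ABB}. One difficulty is to say what a curved gravitational mirror is, since fixing the induced metric on a sphere \cite{Andrade}, or its conformal class and mean curvature \cite{Anninos, Liu}, leads to growing modes.

Here this problem is solved for spheres. The isotropic algebraic boundary conditions on the Weyl tensor are classified, and the one that continues the planar mirror without an instability is identified. A positive conserved quantity shows that it remains stable when several spheres are present. The free energy is then calculated for two geometries. For a shell the spectrum is the electromagnetic one without the dipole modes. The same mode content was found by Benedetti and Casini \cite{BC} in a study of entanglement entropy, where there is no wall. For a sphere and a plate the helicity enters explicitly and the problem does not reduce to the electromagnetic one. In both cases curvature is enough to distinguish free gravitons from photons.

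Section II recalls the thermal formalism. In section III the mirror is constructed and the planar result is recovered. The shell is treated in section IV, and the sphere facing a plate in section V. Section VI contains the conclusions. Units are such that $\hbar=c=k_B=1$, and $\beta=1/T$.

\section{Thermo Field Dynamics and the free energy}

In TFD \cite{Umezawa} every normal mode is paired with a tilde copy, and a Bogoliubov rotation of the pair produces the thermal vacuum. A mode of frequency $\omega$ then has occupation $v^2(\omega)=(e^{\beta\omega}-1)^{-1}$ and free energy $\omega/2+T\ln(1-e^{-\beta\omega})$. Since a helicity-two field has no gauge invariant local energy-momentum tensor \cite{WW}, we work directly with the spectrum. If the mirrors change the number of modes below $\omega$ by ${\cal N}(\omega)$, the Casimir free energy is
\bea
F=E-\int_0^\infty d\omega\,{\cal N}(\omega)\,v^2(\omega),\label{Freal}
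\eea
where $E$ is its value at $T=0$.

Consider fields proportional to $e^{\kappa t}$. Let $D(\kappa)$ be the characteristic function of the boundary problem, normalized to one at large $\kappa$. For lossless mirrors with no growing mode, the rotation of the mode sum to imaginary frequency gives the standard formulas
\bea
F=T\sum_{n\geq0}{}'\ln D(\kappa_n),\qquad E=\frac{1}{2\pi}\int_0^\infty d\kappa\,\ln D(\kappa),\label{Fmats}
\eea
where $\kappa_n=2\pi nT$. The prime means that the $n=0$ term, taken as the limit $\kappa\to0$, has weight $1/2$. For the interaction of two bodies $D=\det(1-M)$, where $M$ describes one round trip of a wave between them \cite{Bulgac, Lambrecht, Rahi}.

\section{Mirrors for the GEM field}

\subsection{Spherical waves}

The gravitoelectric and gravitomagnetic fields $\cE_{ij}$ and $\cB_{ij}$ are symmetric, traceless and gauge invariant. In vacuum
\bea
\partial_i\cE_{ij}=\partial_i\cB_{ij}=0,\qquad \partial_t\cE=\curl\cB,\qquad \partial_t\cB=-\curl\cE,\label{GEM}
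\eea
with $(\curl S)_{ij}=\epsilon_{ikl}\partial_kS_{lj}$. These equations are invariant under duality rotations of the pair $(\cE,\cB)$.

A symmetric traceless tensor $S$ satisfies $\curl(S\cdot{\bf r})=(\curl S)\cdot{\bf r}$ and $\mathrm{div}(S\cdot{\bf r})=(\mathrm{div}\,S)\cdot{\bf r}$. Hence the vectors $\cE\cdot{\bf r}$ and $\cB\cdot{\bf r}$ solve the Maxwell equations and are described by two Debye potentials. This reduction goes back to \cite{Penrose, Campbell}.

Let $A,B$ be orthonormal tangential indices, $D_A$ the derivative on the unit sphere and $Y=Y_{lm}$ a normalized spherical harmonic. Define
\bea
\Lambda=l(l+1),\qquad Y_A=D_AY,\qquad Y_{AB}=D_AD_BY+\tfrac12\Lambda\,\delta_{AB}Y.
\eea
Then $D^BY_{AB}=-\frac12(\Lambda-2)Y_A$, and the squared norms of $Y_A$ and $Y_{AB}$ are $\Lambda$ and $\frac12\Lambda(\Lambda-2)$. A star denotes the operation ${\bf n}\times$ on the first index, where ${\bf n}$ is the unit normal. A hat denotes the traceless tangential part. For $\kappa\neq0$ the Debye representation reads
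\bea
\cE_{rr}=\frac{\Lambda\psi}{r^3}Y,&\qquad&\cE_{rA}=\frac{\psi'\,Y_A+\kappa\chi\,{*Y}_A}{r^2},\nonumber\\
\cB_{rr}=\frac{\Lambda\chi}{r^3}Y,&\qquad&\cB_{rA}=\frac{\chi'\,Y_A-\kappa\psi\,{*Y}_A}{r^2},\label{comp1}
\eea
where the electric potential $\psi(r)$ and the magnetic potential $\chi(r)$ both solve
\bea
f''=\left(\kappa^2+\Lambda/r^2\right)f.\label{radial}
\eea

The tangential part of $\mathrm{div}\,S=0$ is
\bea
r^{-2}(r^3S_{rA})'+D^B\hat S_{AB}-\tfrac12D_AS_{rr}=0.\label{div}
\eea
For $l\geq2$ it fixes the remaining components,
\bea
\hat\cE_{AB}=\frac{2\,(P\psi\,Y_{AB}+Q\chi\,{*Y}_{AB})}{(\Lambda-2)r^3},\qquad
\hat\cB_{AB}=\frac{2\,(P\chi\,Y_{AB}-Q\psi\,{*Y}_{AB})}{(\Lambda-2)r^3},\label{comp2}
\eea
with
\bea
Pf=\left(\kappa^2r^2+\Lambda/2\right)f+rf',\qquad Qf=\kappa r\,(f+rf').
\eea
Conversely, any $\psi$ and $\chi$ obeying eq. (\ref{radial}) give a solution of eq. (\ref{GEM}). Indeed, the tensors so constructed and their curls are symmetric, traceless and divergence free, and by eq. (\ref{div}) such a tensor is determined by its contraction with ${\bf r}$.

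There is no Maxwell wave with $l=0$. For $l=1$ one has $Y_{AB}=0$, so eq. (\ref{div}) requires $Pf=Qf=0$ for $f=\psi,\chi$, which gives $f=0$. Thus only $l\geq2$ occurs. The regular and the decaying solutions of eq. (\ref{radial}) are $s_l(\kappa r)$ and $e_l(\kappa r)$, where
\bea
s_l(x)=\sqrt{\frac{\pi x}{2}}\,I_{l+1/2}(x),\qquad e_l(x)=\sqrt{\frac{2x}{\pi}}\,K_{l+1/2}(x),\qquad s_l'e_l-s_le_l'=1.
\eea

Two angular integrals follow from eqs. (\ref{comp1}) and (\ref{comp2}). With a bar for complex conjugation,
\bea
\re\oint{*\cE}_{rA}\,\overline{\cB_{rA}}\,d\Omega&=&-\frac{\Lambda}{r^4}\,\re\left[\bar\kappa\left(\bar\psi\psi'+\bar\chi\chi'\right)\right],\label{flux1}\\
\re\oint{*\hat\cE}_{AB}\,\overline{\hat\cB_{AB}}\,d\Omega&=&-\frac{2\Lambda}{(\Lambda-2)r^6}\,\re\left[P\psi\,\overline{Q\psi}+P\chi\,\overline{Q\chi}\right].\label{flux2}
\eea

\subsection{The boundary condition}

At real frequency, $\kappa=-i\omega$, the quantity $J=\mathrm{Im}(\bar\psi\psi'+\bar\chi\chi')$ does not depend on $r$. At large $r$ it is proportional to the outgoing minus the incoming intensity.

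By an algebraic mirror we mean a set of real homogeneous linear relations among the ten components of $\cE$ and $\cB$ on the wall, with constant coefficients and invariant under rotations about ${\bf n}$. It is required to reflect perfectly on a sphere $r=R$. This means that for each $l\geq2$ and generic real $\omega$ it leaves a two-dimensional space of the data $(\psi,\psi',\chi,\chi')$, on which $J=0$.

Under rotations about ${\bf n}$ the components form a pair of scalars, a pair of vectors and a pair of traceless tensors. These representations are inequivalent, so the relations split into three groups.

Suppose that the vectors are restricted. They cannot both vanish, since then all the data vanish. By isotropy, either $\cB_{nA}=0$ or $\cE_{nA}=(\zeta_1+\zeta_2*)\cB_{nA}$ with real $\zeta_1,\zeta_2$. In the second case the left side of eq. (\ref{flux1}) is $-\zeta_2\oint|\cB_{nA}|^2d\Omega$, while the right side is $\Lambda\omega J/R^4=0$. Hence $\zeta_2=0$, and a duality rotation brings the relation to $\cB_{nA}=0$. This already leaves only two dimensions, so any further relation is redundant.

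If the tensors are restricted, the same argument applies with eq. (\ref{flux2}). The real part on its right side equals $\omega R^2(\Lambda/2-1-\omega^2R^2)J$, and for generic $\omega$ the equations $Pf=Qf=0$ imply $f=f'=0$. If only the scalars are restricted, both must vanish. Up to a duality rotation there are therefore three algebraic mirrors:
\bea
\mbox{(i)}&\quad\cB_{nA}=0,&\quad\mbox{that is,}\quad\psi=\chi'=0;\label{BC}\\
\mbox{(ii)}&\quad\hat\cE_{AB}=0,&\quad\mbox{that is,}\quad P\psi=Q\chi=0;\nonumber\\
\mbox{(iii)}&\quad\cE_{nn}=\cB_{nn}=0,&\quad\mbox{that is,}\quad\psi=\chi=0.\nonumber
\eea
Duality families of this kind are familiar in electromagnetism \cite{Rode} and at the boundary of anti-de Sitter space \cite{Wald}.

At the plate of \cite{ABB} the metric perturbation is odd, as a tensor, under reflection in the plate. Then $\cB_{nA}$, $\hat\cE_{AB}$ and $\cE_{nn}$ vanish there, while $\cE_{nA}$, $\hat\cB_{AB}$ and $\cB_{nn}$ in general do not. Only (i) and (ii), without rotation, agree with this plate.

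Condition (ii) involves the components that are matched at an interface in \cite{Ingraham, Quach}. Outside a sphere take $l=2$, $\chi=0$ and $\psi=e_2(\kappa r)$, where $e_2(x)=e^{-x}(1+3/x+3/x^2)$. With $x=\kappa R$, the equation $P\psi=0$ becomes
\bea
x^4+2x^3+3x^2+3x+3=0.
\eea
The first column of the Routh array is $1,\,2,\,3/2,\,-1,\,3$. It changes sign twice, so two roots have $\re\,x>0$. These modes decay in space and grow in time, as do the exterior modes found in \cite{Andrade}. This leaves (i), which says that the normal is a principal axis of the gravitomagnetic tensor.

\subsection{Stability}

Inside a sphere, eqs. (\ref{radial}) and (\ref{BC}) are a Dirichlet and a Neumann problem with a positive potential, so all frequencies are real.

Now let $V$ be the exterior of any finite set of disjoint spheres obeying (i). Consider a smooth solution with $\re\,\kappa>0$ that decays at infinity. Each column $\cE_j$, $\cB_j$ solves the Maxwell equations, and the Poynting identity gives the balance of the Bel-Robinson energy,
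\bea
\re\,\kappa\int_V\left(|\cE|^2+|\cB|^2\right)d^3r=\sum_{\rm spheres}\re\oint\sum_j{\bf n}\cdot\left(\cE_j\times\overline{\cB_j}\right)R^2d\Omega,
\eea
where ${\bf n}$ points into $V$. The integrand on the right is ${*\cE}_{nA}\overline{\cB_{nA}}+{*\hat\cE}_{AB}\overline{\hat\cB_{AB}}$, and its first term vanishes. For the second, expand the field about the center of each sphere. By eq. (\ref{BC}),
\bea
P\psi=R\psi',\quad Q\psi=\kappa R^2\psi',\quad P\chi=\left(\kappa^2R^2+\Lambda/2\right)\chi,\quad Q\chi=\kappa R\chi.
\eea
Using eq. (\ref{flux2}) we get
\bea
\re\,\kappa\,\Biggl\{\int_V\left(|\cE|^2+|\cB|^2\right)d^3r+\sum_{\rm spheres}\sum_{l,m}\frac{2\Lambda\left[R^2|\psi'|^2+\left(|\kappa R|^2+\Lambda/2\right)|\chi|^2\right]}{(\Lambda-2)R^3}\Biggr\}=0.\label{stab}
\eea
Every term in braces is non-negative, so the field vanishes and there is no growing mode.

Thus $\cB_{nA}=0$ is the only algebraic mirror that agrees with the plate of \cite{ABB} and is stable on a sphere. It is used on all walls from now on.

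As a first application consider two plates normal to $\hat{\bf z}$ at distance $d$. The vectors $\cE\cdot\hat{\bf z}$ and $\cB\cdot\hat{\bf z}$ solve the Maxwell equations, and this map is one to one for waves with non-zero momentum along the plates. Condition (i) becomes the dual of the conductor condition. The pressure between the plates is then that of \cite{Brown, ABB},
\bea
p(\beta,d)=\frac{\pi^2}{45\beta^4}-\frac{\pi^2}{240d^4}+\frac{4}{\pi^2}\sum_{j,k=1}^\infty\frac{(\beta j)^2-3(2dk)^2}{[(\beta j)^2+(2dk)^2]^3}.\label{plates}
\eea
This is $2\pi$ times the expression in \cite{SK}. The normalization is fixed here by counting modes.

\section{Casimir effect for a spherical shell}

For a thin shell, eq. (\ref{BC}) holds on both sides. The interior modes are given by the zeros of $s_ls_l'$ and the exterior ones by those of $e_le_l'$. With the Wronskian, each pair $(l,m)$ has the characteristic function
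\bea
D_l=-4s_ls_l'e_le_l'=1-\sigma_l^2(x),\qquad\sigma_l=(s_le_l)',\qquad x=\kappa R.\label{Dl}
\eea
A conducting shell has the same $D_l$ \cite{MDS, NP}, but its sum starts at $l=1$. The $l=1$ term converges without a cutoff. So a frequency cutoff that gives a finite electromagnetic result also gives a finite GEM result. Electromagnetic quantities carry the index $\gamma$.

\subsection{Casimir effect at zero temperature}

The energy of the conducting shell is $E_\gamma=0.046176\ldots/R$ \cite{MDS, NP}. By eq. (\ref{Fmats}),
\bea
E=E_\gamma-\frac{3}{2\pi R}\int_0^\infty dx\,\ln\left[1-\sigma_1^2(x)\right].\label{Eshell}
\eea
From $s_1=\cosh x-x^{-1}\sinh x$ and $e_1=e^{-x}(1+1/x)$,
\bea
\sigma_1(x)=\frac{1-(1+2x+2x^2+x^3)e^{-2x}}{x^3}=4\int_0^1dw\,w^2e^{-2xw}-e^{-2x}.\label{sigma}
\eea
Since $\sigma_1'=8\int_0^1w^3(e^{-2x}-e^{-2xw})\,dw<0$, the function $\sigma_1$ decreases from $1/3$ to $0$.

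Let $m_k=\int_0^\infty\sigma_1^k\,dx$. Then $m_1=1/2$, because $s_1e_1$ runs from $0$ to $1/2$. The integral form in eq. (\ref{sigma}) gives
\bea
m_2=\frac14-4\int_0^1\frac{w^2\,dw}{1+w}+8\int_0^1\!\!\int_0^1\frac{w^2w'^2}{w+w'}\,dw\,dw'=\frac{13}{20}-\frac45\ln2=0.09548\ldots,
\eea
and the H\"older inequality gives $m_4\geq m_2^3/m_1^2$. For $0\leq y\leq1/9$ one has $y+y^2/2\leq-\ln(1-y)\leq9y\ln(9/8)$. Therefore
\bea
\frac{3}{2\pi}\left(m_2+2m_2^3\right)\leq R\,(E-E_\gamma)\leq\frac{27}{2\pi}\,m_2\ln\frac98,
\eea
and the Casimir energy of the shell satisfies
\bea
\frac{0.0925}{R}<E<\frac{0.0946}{R}.
\eea
The pressure $p=E/4\pi R^3$ points outward and is slightly more than twice the electromagnetic one.

\subsection{Casimir effect at finite temperature}

With $x_n=2\pi nRT$, and $F_\gamma$ the free energy of the conducting shell \cite{BD}, eqs. (\ref{Fmats}) and (\ref{Dl}) give
\bea
F=F_\gamma-3T\sum_{n\geq0}{}'\ln\left[1-\sigma_1^2(x_n)\right].\label{Fshell}
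\eea
The pressure is $p=-(4\pi R^2)^{-1}\partial F/\partial R$. Since $\sigma_1>0$ and $\sigma_1'<0$,
\bea
p-p_\gamma=-\frac{3T}{2\pi R^3}\sum_{n=1}^\infty\frac{x_n\,\sigma_1(x_n)\,\sigma_1'(x_n)}{1-\sigma_1^2(x_n)}>0.
\eea
The GEM pressure exceeds the electromagnetic pressure at every temperature.

For $RT\gg1$ one has $\sigma_1(x_n)=x_n^{-3}$ for $n\geq1$, up to exponentially small terms. With $\zeta(6)=\pi^6/945$,
\bea
F=F_\gamma+\frac{3T}{2}\ln\frac98+\frac{1}{20160\,R^6T^5}+O(T^{-11}).
\eea

For $RT\ll1$ eq. (\ref{Freal}) is more convenient. Below the first interior eigenfrequency, $\pi{\cal N}$ is the sum of the exterior phase shifts with weights $2l+1$. The Dirichlet phase shift begins with $-(\omega R)^{2l+1}/[(2l+1)!!(2l-1)!!]$, and the Neumann one with $-(l+1)/l$ times this. The term $l=2$ dominates and gives ${\cal N}=(\omega R)^5/18\pi+O(\omega^7)$. Then
\bea
F=E-\frac{4\pi^5}{567}R^5T^6+O(T^8).
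\eea
The same steps with $l=1$ reproduce the electromagnetic correction $-\pi^3R^3T^4/15$ of \cite{BD}. The Casimir entropy of the shell vanishes as $T^5$ for gravitons and as $T^3$ for photons.

\section{Casimir effect for a sphere and a plate}

The sphere is centered at the origin and the plate is at $z=L>R$. The gap is $d=L-R$. In this section $\kappa$ is real and positive, and $x=\kappa R$. A solution is specified by $\cE$ alone, since $\cB=-\curl\cE/\kappa$.

\subsection{The round trip and the sign of the force}

Let $\cY_j({\bf k})$ be the tensors $Y_{AB}$ (electric type) and ${*Y}_{AB}$ (magnetic type), built from real harmonics and normalized to one. The index $j$ stands for the type and for $(l,m)$. They form an orthonormal basis of symmetric traceless tangential tensors on the sphere ${\bf k}^2=1$. Their Cartesian components are real polynomials in ${\bf k}$, of parity $(-1)^l$ and $(-1)^{l+1}$ respectively. Outgoing and regular waves are defined by
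\bea
O_j=\cY_j(-\nabla/\kappa)\,\frac{e^{-\kappa r}}{\kappa r},\qquad
I_j=\cY_j(\nabla/\kappa)\,\frac{\sinh\kappa r}{\kappa r}=\oint\frac{d\Omega_k}{4\pi}\,\cY_j({\bf k})\,e^{\kappa{\bf k}\cdot{\bf r}}.\label{waves}
\eea
By rotational symmetry and parity, $O_j$ has a single non-zero potential, $\psi$ or $\chi$, equal to $Ce_l(\kappa r)$ for some constant $C$. Use $2s_l(x)=e_l(-x)-(-1)^le_l(x)$ and compare the terms containing $e^{-\kappa r}$. This shows that the potential of $I_j$ is $Cs_l$ for the electric type and $-Cs_l$ for the magnetic type. Hence $I_j-t_jO_j$ obeys eq. (\ref{BC}), with
\bea
t_l^{\cE}=\frac{s_l(x)}{e_l(x)}>0,\qquad t_l^{\cB}=-\frac{s_l'(x)}{e_l'(x)}>0.\label{t}
\eea

For $z>0$ the plane-wave representation of $e^{-\kappa r}/\kappa r$ gives
\bea
O_j=\int\frac{d^2q}{2\pi u}\,\cY_j({\bf k})\,e^{-\kappa{\bf k}\cdot{\bf r}},\qquad{\bf k}=(i{\bf q},u),\qquad u=\sqrt{1+q^2}=\cosh\eta.
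\eea
The plate adds the image field $-\Pi\,O_j(\Pi{\bf r}+2L\hat{\bf z})\,\Pi$, where $\Pi=\mathrm{diag}(1,1,-1)$. Since $-\Pi{\bf k}=\bar{\bf k}$, the image consists of the waves $e^{-2\kappa Lu}e^{\kappa\bar{\bf k}\cdot{\bf r}}$.

For a symmetric traceless tensor $S$ transverse to ${\bf k}$, completeness and eq. (\ref{waves}) give $S\,e^{\kappa{\bf k}\cdot{\bf r}}=4\pi\sum_j[\cY_j({\bf k}):S]\,I_j$, where the colon contracts both indices. This identity continues to complex ${\bf k}$ because $s_l$ decreases factorially with $l$. So the image of $O_{j'}$ is $-\sum_jU_{jj'}I_j$, where
\bea
U_{jj'}=2\int\frac{d^2q}{u}\,e^{-2\kappa Lu}\;\overline{\cY_j({\bf k})}:\Pi\,\cY_{j'}({\bf k})\,\Pi.\label{U1}
\eea

Let $g({\bf q})$ be the rotation by the angle $i\eta$ about $\hat{\bf z}\times{\bf q}$. It takes $\hat{\bf z}$ to ${\bf k}$ and satisfies $\Pi g\Pi=\bar g$. The polarization vectors $\epsilon_\pm=g(\hat{\bf x}\pm i\hat{\bf y})/\sqrt2$ are then orthonormal in the form $\bar\epsilon\cdot\Pi\epsilon'$. Let $y_{j\lambda}$, with $\lambda=\pm2$, be the components of $\cY_j$ along $\epsilon_\pm\epsilon_\pm$. The symmetrized round-trip matrix $M=t^{1/2}Ut^{1/2}$ becomes
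\bea
M_{jj'}=2\sqrt{t_jt_{j'}}\int\frac{d^2q}{u}\,e^{-2\kappa Lu}\sum_{\lambda=\pm2}\overline{y_{j\lambda}({\bf q})}\,y_{j'\lambda}({\bf q}).\label{M}
\eea
This form shows that $M\geq0$ and $\partial M/\partial L\leq0$.

The $y_{j\lambda}$ are spin-weighted harmonics. After the unitary change to complex $Y_{lm}$,
\bea
y_{j\lambda}=\sqrt{\frac{2l+1}{8\pi}}\,\langle l\lambda|g^{-1}|lm\rangle\label{y}
\eea
for the electric type, with an extra factor $\mp i$ for the magnetic type. The matrix of $g$ is Hermitian, with largest eigenvalue $e^{l\eta}$. The part of the trace with given $l$ is therefore
\bea
\Tr_lM=(2l+1)\left(t_l^{\cE}+t_l^{\cB}\right)\int_1^\infty du\,e^{-2\kappa Lu}\,d^{\,l}_{22}(2i\eta),\label{trl}
\eea
where the Wigner function obeys $0<d^{\,l}_{22}(2i\eta)\leq e^{2l\eta}$.

To bound this trace, use $s_l'=(l+1)s_l/x+s_{l+1}$ and $-e_l'=le_l/x+e_{l-1}$. Since $s_{l+1}<s_l$, $e_{l-1}<e_l$ and $e^xe_l$ is decreasing,
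\bea
\frac{s_l'}{s_l}\leq1+\frac{l+1}{x},\qquad\max\left(1,\frac lx\right)\leq-\frac{e_l'}{e_l}\leq1+\frac lx.
\eea
Hence $t_l^{\cB}\leq\frac52t_l^{\cE}$ and, by the Wronskian, $t_l^{\cE}\leq(2x+2l+1)s_l^2/x$.

Next, all terms of $xe^{x\cosh\eta'}=\sum_l(2l+1)s_l(x)P_l(\cosh\eta')$ are positive, and the Legendre polynomials satisfy $(2l+1)P_l(\cosh\eta')\geq e^{l\eta'}$. So $s_l\leq x\exp(x\cosh\eta'-l\eta')$. Take $\eta'=\eta+\delta$, with $\delta>0$ such that $\Delta=L-Re^\delta>0$, and use $\cosh\eta'\leq e^\delta u$. Then
\bea
\Tr_lM\leq\frac{7R}{4\Delta}\,(2l+1)(2x+2l+1)\,e^{-2l\delta-2\kappa\Delta}.\label{bound}
\eea
Thus $M$ is of trace class for all $L>R$, is continuous in $L$, and tends to zero as $L\to\infty$. The same estimate with an extra factor $2\kappa u$ controls $\partial M/\partial L$.

Suppose that $Mc=c$ for a unit vector $c$. Then $|c_j|^2\leq M_{jj}$, which decreases as $e^{-2l\delta}$ up to powers of $l$. Also $t_j^{1/2}e_l(\kappa r)$ behaves as $(R/r)^l$ at large $l$, up to powers of $l$. So $\sum_jt_j^{1/2}c_jO_j$ converges with its derivatives for $r>Re^{-\delta}$.

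Adding the image of this field gives a decaying solution that obeys eq. (\ref{BC}) on the sphere and, by symmetry, on the image sphere. It is not zero, because the $O_j$ and $I_j$ are linearly independent. This contradicts eq. (\ref{stab}). Hence no eigenvalue of $M$ reaches $1$ as $L$ decreases from infinity, and
\bea
\|M\|<1\qquad\mbox{for all }L>R.\label{norm}
\eea

The limit $\kappa\to0$ needs one more step. After the angular integration, the coefficient of $e^{-2\kappa Lu}du$ in eq. (\ref{U1}) is a polynomial in $u$, of degree at most $l+l'$ by eq. (\ref{y}). Since $t_j\propto x^{2l+1}$ at small $x$, $M_{jj'}$ tends to a constant times $(R/L)^{l+l'+1}$. By eq. (\ref{bound}) the convergence holds in trace norm, so the limit has norm at most $1$ for every $L>R$. Its scaling gives $\|M(L)\|\leq(L'/L)^5\|M(L')\|$ for $R<L'<L$. So eq. (\ref{norm}) also holds at $\kappa=0$.

The interaction free energy and the force are therefore finite and are given by
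\bea
F&=&T\sum_{n\geq0}{}'\ln\det\left[1-M(\kappa_n)\right]<0,\label{Fsp}\\
-\frac{\partial F}{\partial L}&=&T\sum_{n\geq0}{}'\,\Tr\left[(1-M)^{-1}\frac{\partial M}{\partial L}\right]_{\kappa_n}<0,
\eea
with the integral of eq. (\ref{Fmats}) in place of the sum at $T=0$. The sphere and the plate attract at every distance and every temperature. The passage from positivity of $M$ to attraction follows the electromagnetic argument of Kenneth and Klich \cite{KK}. For the GEM field the necessary bound (\ref{norm}) is supplied by eq. (\ref{stab}).

\subsection{Casimir effect at zero temperature}

For $L\gg R$ choose $e^\delta=L/2R$ in eq. (\ref{bound}). The terms with $l\geq3$ and the repeated round trips are then bounded by a constant times $(R/L)^7(1+x)e^{-\kappa L}$. For $l=2$ one has $d^{\,2}_{22}(2i\eta)=u^4$ and $t_2^{\cE}+t_2^{\cB}=x^5/45+x^5/30+O(x^7e^{2x})$. The leading term is
\bea
-\ln\det(1-M)\simeq\frac{5x^5}{18}\int_1^\infty du\,u^4e^{-2\kappa Lu}=\frac{5R^5}{576L^5}\,\Gamma(5,2\kappa L),\label{far}
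\eea
where $\Gamma(5,y)=e^{-y}(24+24y+12y^2+4y^3+y^4)$. Using $\int_0^\infty\Gamma(5,y)\,dy=120$,
\bea
E=-\frac{25}{96\pi}\frac{R^5}{L^6}\left[1+O\left(\frac{R^2}{L^2}\right)\right].\label{Efar}
\eea
With helicity one and $l=1$, eq. (\ref{trl}) gives the known electromagnetic energy $-9R^3/16\pi L^4$ \cite{Emig}.

For $d\ll R$ we use the saddle-point method in the plane-wave basis \cite{Henning}. As in the electromagnetic literature, the expansion is made separately for each number $N$ of round trips, and no bound on the remainder is claimed. The helicity $\lambda$ is kept general in order to have a check. From eqs. (\ref{M}) and (\ref{y}),
\bea
\Tr M^N&=&\int\prod_{i=1}^N\frac{2\,d^2q_i}{u_i}\,e^{-2\kappa Lu_i}\;\mathrm{tr}\left[K({\bf q}_1,{\bf q}_2)\cdots K({\bf q}_N,{\bf q}_1)\right],\label{chain}\\
K_{\lambda\lambda'}({\bf q},{\bf q}')&=&e^{-i\lambda\varphi-i\lambda'\varphi'}\sum_l\frac{2l+1}{8\pi}\left(t_l^{\cE}\pm t_l^{\cB}\right)d^{\,l}_{\lambda\lambda'}(i\Theta).
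\eea
The upper sign holds for $\lambda=\lambda'$. The Euler angles of $g({\bf q})^{-1}g({\bf q}')^{-1}$ are $\varphi,i\Theta,\varphi'$, with $\varphi,\varphi'$ real and $\cosh\Theta=uu'+{\bf q}\cdot{\bf q}'$. A Dirichlet scalar has the same form with one component, $\lambda=0$, and $2t_l^{\cE}$ in place of $t_l^{\cE}+t_l^{\cB}$.

Let $\nu=l+1/2$. The Debye expansions give
\bea
2t_l^{\cE}\simeq e^{2\sqrt{x^2+\nu^2}-2\nu\,\mathrm{arsinh}(\nu/x)},\qquad
\frac{t_l^{\cB}-t_l^{\cE}}{t_l^{\cB}+t_l^{\cE}}=\sigma_l\simeq\frac{\nu^2}{2(x^2+\nu^2)^{3/2}}.\label{debye}
\eea
The function $h(\Theta)=d^{\,l}_{\lambda\lambda}(i\Theta)$ solves $h''+\coth\Theta\,h'=[\Lambda-\lambda^2\,\mathrm{sech}^2(\Theta/2)]\,h$ with $h(0)=1$. At large $\nu$ the helicity lowers its logarithmic derivative by $\lambda^2\,\mathrm{sech}^2(\Theta/2)/2\nu$, so
\bea
d^{\,l}_{\lambda\lambda}(i\Theta)\simeq P_l(\cosh\Theta)\left[1-\frac{\lambda^2}{\nu}\tanh\frac\Theta2\right],\qquad P_l(\cosh\Theta)\simeq\frac{e^{\nu\Theta}}{\sqrt{2\pi\nu\sinh\Theta}}.\label{wigner}
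\eea

The sum over $l$ has its saddle at $\nu=x\sinh(\Theta/2)$ and gives $|K_{\lambda\lambda}|\simeq(x/8\pi)e^{2x\cosh(\Theta/2)}$. Since $4\cosh^2(\Theta/2)=(u+u')^2-|{\bf q}-{\bf q}'|^2$, the integral (\ref{chain}) is concentrated at equal momenta, where $\Theta=2\eta$. The Gaussian weight is $\exp(-x\sum_i|{\bf q}_i-{\bf q}_{i+1}|^2/4u)$. Integration gives, for the two helicities together,
\bea
\Tr M^N\simeq\frac xN\int_1^\infty du\,e^{-2N\kappa du}.\label{PFA}
\eea

The expansion parameter is $1/xu$, which is of order $d/R$ in this integral. Helicity flips occur in pairs and each costs a factor $\sigma_l$, so they are of second order. The phase $\varphi+\varphi'$ is smooth and antisymmetric in ${\bf q},{\bf q}'$. Its sum $\Phi$ around the closed chain is then quadratic in the momentum differences, and so of first order. The two helicities combine into $\cos\lambda\Phi$, which differs from $1$ only at second order.

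At first order, the difference from two Dirichlet scalars therefore comes only from eqs. (\ref{debye}) and (\ref{wigner}), evaluated at the saddle. It is a factor
\bea
1+\frac{1}{xu}\left[\frac12\left(1-\frac{1}{u^2}\right)-\lambda^2\right]
\eea
for each round trip. Inserting it in eq. (\ref{PFA}), and using $\ln\det(1-M)=-\sum_N\Tr M^N/N$,
\bea
E-2E_D\simeq-\frac{1}{4\pi d}\sum_{N=1}^\infty\frac{1}{N^2}\int_1^\infty\frac{du}{u^2}\left[\frac12\left(1-\frac1{u^2}\right)-\lambda^2\right]=\frac{\pi}{24d}\left(\lambda^2-\frac13\right).
\eea

The Dirichlet energy is $E_D\simeq-(\pi^3R/1440d^2)(1+d/3R)$ \cite{Teo, Bimonte}. The relative correction for helicity $\lambda$ is then $[1/3+(10-30\lambda^2)/\pi^2]\,d/R$. For $\lambda=1$ this reproduces the electromagnetic coefficient $1/3-20/\pi^2\simeq-1.69$ of \cite{Teo, Bimonte}. For the GEM field,
\bea
E\simeq-\frac{\pi^3R}{720d^2}\left[1+\left(\frac13-\frac{110}{\pi^2}\right)\frac dR\right].\label{Enear}
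\eea
The coefficient is $-10.81$, more than six times the electromagnetic one.

\subsection{Casimir effect at finite temperature}

For $L\gg R$, eqs. (\ref{Fsp}) and (\ref{far}) give
\bea
F=-\frac{5\,TR^5}{576\,L^5}\sum_{n\geq0}{}'\,\Gamma(5,4\pi nLT)\left[1+O\left(\frac{R^2}{L^2}\right)\right].
\eea
The relative error is uniform in $T$, because the Matsubara sums of the leading term and of the error bound are both of order $1+1/LT$. For $LT\ll1$ this reduces to eq. (\ref{Efar}). For $LT\gg1$ only $n=0$ remains and
\bea
F\simeq-\frac{5}{48}\,T\,\frac{R^5}{L^5}.
\eea
The electromagnetic counterpart is $-3TR^3/8L^3$ \cite{Canaguier}.

For $d\ll R$, the leading term (\ref{PFA}) gives, with $k=\kappa_nu$,
\bea
-\frac{\partial F}{\partial d}\simeq2\pi R\,f(\beta,d),\qquad f(\beta,d)=\frac T\pi\sum_{n\geq0}{}'\int_{\kappa_n}^\infty dk\,k\ln\left(1-e^{-2kd}\right).
\eea
Here $f$ is the free energy per unit area of two plates, and $-\partial f/\partial d$ is eq. (\ref{plates}) without its Stefan-Boltzmann term. The planar effect is thus the short-distance limit of eq. (\ref{Fsp}).

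\section{Conclusions}

Between ideal parallel plates the Casimir free energies of gravitons and photons coincide. This equality fails for spherical mirrors. Within the class of algebraic mirrors, agreement with the planar case and stability select the condition $\cB_{nA}=0$. The free energy of a shell is then eq. (\ref{Fshell}), and that of a sphere and a plate is eq. (\ref{Fsp}). Both hold at any temperature.

The absence of dipole waves doubles the energy of the shell and changes its thermal correction from $T^4$ to $T^6$. It also makes the sphere-plate interaction, which is always attractive, fall faster by two powers of the distance. At short distance the helicity appears in the first curvature correction, eq. (\ref{Enear}). The short-distance formulas come from a saddle-point expansion, and the other results do not depend on them.

The calculation uses linearized gravity on a flat background, counts the radiative modes, and neglects the mass of the mirrors. Boundary conditions containing derivatives of the Weyl tensor have not been classified. As for ideal plates, no known material provides such a mirror, and the proposal based on superconductors discussed in \cite{Quach} remains speculative.

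\end{document}
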